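# A short proof that protocol verification and refinement are decidable in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Stutz and Wies state that two problems about an implementable asynchronous global type are decidable in polynomial time: whether a system of communicating machines implements the type, and whether one machine can safely replace another. We give a self-contained proof from three short lemmas. The algorithm runs in time $2^k n^{O(1)}$ for $k$ roles and input size $n$, which is polynomial in their setting of a fixed role set. We also correct their characterization and show that two stronger readings of their theorem are false unless P = NP.

## 1. Introduction

**Previous work.** Li, Stutz and Wies [1] introduced *Protocol Verification* and *Protocol Refinement* for global types with sender-driven choice. They characterize both problems by local conditions (Theorems 4.1 and 5.4) and deduce polynomial-time decidability (Theorem 6.1).

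Their proof develops three systems of conditions, each with a soundness and a completeness argument. It rests on the projection theory of [2], from which it imports:

- correctness of the subset construction;
- an invariant on intersections of sets of runs;
- the necessity of Send and Receive Validity;
- the absence of mixed choice.

Later work generalizes and mechanizes the theory of implementability [4, 5, 6]; see also the thesis [7]. I know of no shorter proof for the two problems of [1].

**What is new.** Our proof uses none of that theory. Both problems assume that the global type has *some* implementation. Its existence already implies that a FIFO execution is legal whenever each role's view is legal (Lemma 2). Sender-driven choice implies that a path, once executed, cannot be explained by a different branch (Lemma 1).

These two facts reduce the absence of illegal steps to a single inclusion of sets (Lemma 3). That inclusion handles sends and receives, soundness and completeness, and both problems.

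Several ingredients are known. The pairs of Section 3 are the state decorations of [1], and our conditions are adapted from theirs. Available messages come from [3]. Lemma 2(i) is the usual closure property of realizable message sequence charts [8]. The determinism behind Lemma 1 is also used in [9].

**The statement being proved.** Three details of [1] need care. Section 5 settles them and is not needed for the main proof.

1. The roles and messages are fixed in [1, §3]. We need only the number of roles to be fixed. Without that assumption both problems are coNP-complete.
2. The proofs in [1] count a finite execution as complete only when it has terminated, and we follow them. The definition in [1, §3], read literally, also counts final configurations that can still move. Under that reading we prove that Verification remains polynomial, while Refinement is coNP-hard for four roles.
3. The receive condition printed in [1] rejects some correct machines. Ours is exact.

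## 2. Definitions

**Words.** There are $k$ roles. For roles $p\ne q$ and a message $m$, the send event $pq!m$ belongs to $p$ and the receive event $pq?m$ belongs to $q$. Let $w|_p$ be the subsequence of $p$'s events in $w$, and let $\le$ be the prefix order. Write

$$u\sqsubseteq v \iff u|_p\le v|_p\text{ for all }p,\qquad u\equiv v\iff u|_p=v|_p\text{ for all }p.$$

A finite or infinite word is *valid* if, in every prefix and on every channel, the sequence of received messages is a prefix of the sequence of sent messages. The $i$-th receive on a channel *matches* the $i$-th send. When $u\sqsubseteq v$, we identify each event of $u$ with the event of $v$ that has the same role and the same position within that role. This respects matching.

**Machines.** A *machine* for $p$ is a partial deterministic finite automaton over $p$'s events. It *reads* a word if it has a computation on that word. Let $\mathrm{out}(s)$ be the set of labels leaving state $s$.

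A *communicating state machine* (CSM) $\mathcal A$ has one machine $A_p$ for each role. Its *traces* are the valid words $w$ such that every $A_p$ reads $w|_p$. A finite trace is

- *stuck* if no proper extension is a trace;
- *final* if all sent messages have been received and every $A_p$ accepts $w|_p$.

The CSM is *deadlock-free* if every stuck trace is final. Its language $L(\mathcal A)$ consists of its infinite traces and its stuck final traces.

**Global types.** After contracting its recursion steps, a global type $G$ is a finite rooted graph with edge labels $p\to q{:}m$. The vertex $\mathsf{end}$ has no outgoing edges. Every other vertex has at least one, and its outgoing edges have distinct labels and a common sender. We use no other property of the syntax.

Paths start at the root unless stated otherwise. A *run* is a path that is infinite or reaches $\mathsf{end}$. Every finite path extends to a run. We read an edge $e$ labelled $p\to q{:}m$ as the event $!e=pq!m$ followed by $?e=pq?m$. Thus a path is also a valid word.

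For a finite run $\rho$, let $[\rho]$ be the set of valid words $w\equiv\rho$. For an infinite run, let it be the set of infinite valid words $w\sqsubseteq\rho$. Put

$$L(G)=\bigcup_\rho[\rho],\qquad T=\{w\text{ finite and valid}: w\sqsubseteq\rho\text{ for some run }\rho\}.$$

This is the semantics of [1]. There it is defined through the equivalence $\sim$ that swaps adjacent events of different roles, other than a send and its matching receive. The definitions agree because, for finite valid $v$,

$$uu'\sim v\text{ for some }u' \iff u\text{ is valid and }u\sqsubseteq v.$$

Indeed, swaps preserve validity and projections. For the converse, use induction on $u$. Suppose $v\sim uu'$ and $ux\sqsubseteq v$ is valid. Then $x$ is the first event of its role in $u'$, and its matching send, if $x$ is a receive, lies in $u$. So $x$ can be swapped to the front of $u'$.

Applying this to a long enough prefix of a run also shows that **$T$ is the set of finite prefixes of $L(G)$**.

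Let $V_p=\{\alpha|_p:\alpha\text{ a finite path}\}$. The *canonical machine* $C_p$ is obtained from $G$ by erasing the other roles' events and determinizing. The finite words it reads are those of $V_p$, and it accepts exactly the projections of finite runs. Let $\mathcal C=(C_p)_p$. Our algorithm never constructs $\mathcal C$.

**The problems.** We use three relations.

- $\mathcal A$ *implements* $G$ if it is deadlock-free and $L(\mathcal A)=L(G)$.
- $\mathcal A$ *refines* $G$ if it is deadlock-free and $L(\mathcal A)$ is a union of sets $[\rho]$. The latter property is *subprotocol fidelity*.
- $\mathcal A$ *refines* a CSM $\mathcal B$ if it refines $G$ and $L(\mathcal A)\subseteq L(\mathcal B)$.

In [1], refining $G$ is defined as refining $\mathcal C$. This is the same by Lemma 2 below.

A *context* $\mathcal E$ supplies machines for all roles but $p$, and $\mathcal E[A]$ completes it with $A$. The context is *well-behaved* if $\mathcal E[C_p]$ refines $G$. A machine $A$ is *safe* if $\mathcal E[A]$ refines $G$ for every well-behaved $\mathcal E$.

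As in [1], both problems assume that $G$ is *implementable*, meaning that some CSM implements it.

- **Protocol Verification.** Given $G$ and $\mathcal A$, does $\mathcal A$ implement $G$?
- **Protocol Refinement.** Given $G$ and machines $A,B$ for $p$, with $B$ safe, does $\mathcal E[A]$ refine $\mathcal E[B]$ for every well-behaved $\mathcal E$?

## 3. The theorem

Fix a role $p$. For a vertex $g$, let $\mathrm{Next}(g)$ be the set of events that occur as the first event of $p$ on some path from $g$.

On a path from $g$, call an event *blocked* if it belongs to $p$, or follows a blocked event of the same role, or is a receive matching a blocked send. These are the events that cannot happen while $p$ waits.

The set $\mathrm{Av}(g)$ of *available* events consists of

- all sends of $p$, and
- each receive $qp?m$ such that, on some path from $g$, the first edge from $q$ to $p$ carries $m$ and its send is not blocked.

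For a machine $A$ for $p$, call $(g,s)$ a *pair* if some finite path $\alpha$ ends at $g$ and $A$ reaches $s$ on $\alpha|_p$. Consider the following conditions, each required of all pairs $(g,s)$.

1. $\mathrm{out}(s)\cap\mathrm{Av}(g)\subseteq\mathrm{Next}(g)$.
2. If $g=\mathsf{end}$, then $s$ is accepting.
3. $\mathrm{Next}(g)\subseteq\mathrm{out}(s)$.
4. If $p$ is the sender at $g$, then $\mathrm{out}(s)$ contains a send. If $p$ is the receiver of an edge $e$ leaving $g$, then $?e\in\mathrm{out}(s)$.

**Theorem.** *Let $G$ be implementable.*

**(a)** *A CSM implements $G$ if and only if each of its machines satisfies (1), (2) and (3).*

**(b)** *A machine is safe if and only if it satisfies (1), (2) and (4).*

**(c)** *Let $B$ be safe. Then $\mathcal E[A]$ refines $\mathcal E[B]$ for every well-behaved $\mathcal E$ if and only if $A$ is safe and $B$ reads every word of $V_p$ that $A$ reads.*

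**(d)** *Protocol Verification and Protocol Refinement are decidable in time $2^k n^{O(1)}$, where $n$ is the input size. In particular, both are decidable in polynomial time for every fixed role set.*

## 4. Proof

### Three lemmas

**Lemma 1 (rigidity).** *Let $\rho$ be a run and $\alpha$ a finite path. If $\alpha\sqsubseteq\rho$, then $\alpha\le\rho$. If $\alpha e$ is a path and $\alpha\,!e\sqsubseteq\rho$, then $\alpha e\le\rho$. Consequently, no finite word of $L(G)$ has a proper extension in $T$.*

*Proof.* Suppose $\gamma\le\rho$, $\gamma e$ is a path, and $\gamma\,!e\sqsubseteq\rho$. The run $\rho$ continues after $\gamma$ with an edge $e'$ that has the same sender as $e$. That sender's next event in $\rho$ is both $!e$ and $!e'$, so $e=e'$. Induction along the path gives the first two claims.

If $w\equiv\alpha$ for a finite run $\alpha$ and $wx\sqsubseteq\rho$, then $\alpha\le\rho$. Hence $\rho=\alpha$, which is too short to contain $wx$. ∎

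**Lemma 2 (locality).**

*(i) A finite valid word $w$ lies in $T$ if and only if $w|_p\in V_p$ for all $p$.*

*(ii) A CSM implements $G$ if and only if its set of finite traces is $T$ and its machines accept the projections of all finite runs. In particular, $\mathcal C$ implements $G$.*

*Proof.* The language of a deadlock-free CSM consists of all its stuck or infinite traces, and every finite trace extends to one of these. So the finite traces of an implementation are the finite prefixes of $L(G)$, which form $T$. An implementation also accepts the projections of finite runs, since these runs lie in $L(G)$.

Fix an implementation $\mathcal I$. Every finite path lies in $T$, so the machine of $\mathcal I$ for $p$ reads all of $V_p$. A valid word whose projections lie in the sets $V_p$ is therefore a trace of $\mathcal I$, and lies in $T$. The other direction of (i) is immediate.

For the rest of (ii), a CSM with the same finite traces as $\mathcal I$ has the same stuck and infinite traces, namely $L(G)$. Each stuck trace is then $\equiv$ to a finite run, so the acceptance hypothesis makes it final. By (i), this applies to $\mathcal C$. ∎

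Call a machine $A$ for $p$ *confined* if it cannot take a step out of $T$. That is, whenever $w\in T$, $x$ is an event of $p$, $wx$ is valid and $A$ reads $(wx)|_p$, we have $wx\in T$.

**Lemma 3.** *A machine is confined if and only if it satisfies (1).*

*Proof.* Assume (1), and take $w$ and $x$ as in the definition. Choose a finite path $\alpha\beta$ with $w\sqsubseteq\alpha\beta$ and $\alpha|_p=w|_p$. Then $\alpha$ gives a pair $(g,s)$ with $x\in\mathrm{out}(s)$.

The word $w$ contains no event of $p$ from $\beta$. With each event it contains the earlier events of the same role, and with each receive it contains the matching send. So $w$ contains no blocked event of $\beta$.

If $x=qp?m$, then $x$ consumes the first message from $q$ to $p$ in $\beta$. The send of that message occurs in $w$, so it is not blocked. Thus $x\in\mathrm{Av}(g)$, which also holds if $x$ is a send. By (1), $x\in\mathrm{Next}(g)$, so $(wx)|_p\in V_p$. Lemma 2(i) gives $wx\in T$.

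Conversely, let $A$ be confined, let $\alpha$ give the pair $(g,s)$, and let $x\in\mathrm{out}(s)\cap\mathrm{Av}(g)$. If $x$ is a send, put $w=\alpha$. Otherwise, take a finite path $\beta$ from $g$ that witnesses availability, and let $w$ be $\alpha$ followed by the unblocked events of $\beta$, in order. These events form a prefix of each role's events in $\beta$ and include the send of each of their receives.

In both cases $w\in T$, $w|_p=\alpha|_p$, and $wx$ is valid. Confinement gives $wx\sqsubseteq\rho$ for some run $\rho$. By Lemma 1, $\alpha\le\rho$. So $x$ is the first event of $p$ in $\rho$ after $\alpha$, and $x\in\mathrm{Next}(g)$. ∎

### Part (a)

Every word of $T$ is a trace of $\mathcal A$ exactly when each $A_p$ reads all of $V_p$. By induction along paths, this is condition (3).

Assume (3). By considering a shortest trace outside $T$, we see that there are no further finite traces exactly when every machine is confined. By Lemma 3, this is (1). Acceptance of the projections of finite runs is (2). Now apply Lemma 2(ii). ∎

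### Part (b)

In a CSM that refines $G$, every trace is a prefix of a word of the language, and that language is a union of sets $[\rho]$. Hence:

> (†) Every trace $w$ of a CSM that refines $G$ satisfies $w\sqsubseteq\rho$ for some run $\rho$ in the language of that CSM. In particular, its finite traces lie in $T$.

**Necessity.** Let $A$ be safe. The context of canonical machines is well-behaved by Lemma 2, so $\mathcal C[A]$ refines $G$. Every word $wx$ as in the definition of confinement is a trace of $\mathcal C[A]$. By (†), $A$ is confined, and (1) holds.

Let $\alpha$ give the pair $(g,s)$. It is a trace of $\mathcal C[A]$. By (†) and Lemma 1, it is a prefix of a run in $L(\mathcal C[A])$. If $g=\mathsf{end}$, that run is $\alpha$, so $s$ is accepting. If $p$ is the sender at $g$, the next event of that run is a send in $\mathrm{out}(s)$.

If $p$ is the receiver of an edge $e$ leaving $g$, apply the same argument to the trace $\alpha\,!e$. It shows that $\alpha e$ is a trace, so $?e\in\mathrm{out}(s)$. This proves (2) and (4).

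**Sufficiency.** Let $A$ satisfy (1), (2) and (4), and let $\mathcal E$ be well-behaved.

Every trace of $\mathcal E[A]$ is a trace of $\mathcal E[C_p]$, by induction on its finite prefixes. Indeed, a common finite trace lies in $T$ by (†). A further step of $A$ stays in $T$ by Lemma 3, so $C_p$ can take it too. The other machines are the same in both systems.

Let $w$ be a stuck or infinite trace of $\mathcal E[A]$. It suffices to find a run $\rho$ with $w\in[\rho]\subseteq L(\mathcal E[A])$, since this gives both deadlock freedom and subprotocol fidelity.

First choose a trace $v\sqsupseteq w$ of $\mathcal E[A]$ that is *fair*: no role with finitely many events in $v$ is permanently able to move from some point of $v$ on.

- If $w$ is stuck, take $v=w$.
- Otherwise, let $I$ be the set of roles that act infinitely often in $w$. After the last event of the other roles, follow each event of $w$ by a round in which every role outside $I$ takes one step if it can. These steps affect the roles in $I$ only by appending messages behind those sent in $w$. So the rest of $w$ remains executable.

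By (†), $v\sqsubseteq\rho$ for some run $\rho\in L(\mathcal E[C_p])$. We claim that $v\equiv\rho$.

Otherwise, let $y$ be the first event of $\rho$ missing from $v$, and let $r$ be its role. In $v$, the role $r$ performs exactly its events that precede $y$ in $\rho$. If $y$ is a receive, its matching send occurs in $v$, so its message eventually stays at the head of the channel.

If $r\ne p$, its machine has a transition for $y$, because $\rho$ is a trace of $\mathcal E[C_p]$. If $r=p$, condition (4) gives a transition for $y$ or for some send. Either way $r$ is permanently able to move from some point on. This contradicts fairness and proves the claim.

If $w$ is infinite, then $w\in[\rho]$. Every word of $[\rho]$ is infinite, valid and $\sqsubseteq v$, so it lies in $L(\mathcal E[A])$.

If $w$ is stuck, then $w\equiv\rho$ and $\rho$ is finite. The channels are empty, the machines of $\mathcal E$ accept because $\rho\in L(\mathcal E[C_p])$, and $A$ accepts by (2). So $w$ is stuck and final. The same holds for every word of $[\rho]$, since all have the same projections. ∎

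### Part (c)

Suppose the refinement holds in every well-behaved context. Then $A$ is safe by definition. If $A$ reads $\alpha|_p$ for a finite path $\alpha$, then $\alpha$ is a trace of $\mathcal C[A]$. It extends to a word of $L(\mathcal C[A])\subseteq L(\mathcal C[B])$, so $B$ reads $\alpha|_p$.

Conversely, assume the stated conditions and let $\mathcal E$ be well-behaved. Both $\mathcal E[A]$ and $\mathcal E[B]$ refine $G$. The finite traces of $\mathcal E[A]$ lie in $T$, so they are traces of $\mathcal E[B]$. The same follows for infinite traces.

A finite word of $L(\mathcal E[A])$ lies in $L(G)$, so by Lemma 1 it has no proper extension in $T$. It is therefore stuck in $\mathcal E[B]$, and hence final there. Thus $L(\mathcal E[A])\subseteq L(\mathcal E[B])$. ∎

### Part (d)

Graph search computes the sets $\mathrm{Next}(g)$ in $G$. It computes the pairs in the product $G\times A$, where $A$ moves only on edges involving $p$. For the inclusion in (c), send all missing transitions of $B$ to a new sink and check that the sink is unreachable in $G\times A\times B$.

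To compute $\mathrm{Av}(g)$, fix $q$ and search the states $(h,Z)$, starting from $(g,\{p\})$. Here $h$ is a vertex, and $Z$ consists of $p$ and the roles that have had a blocked event. Follow only edges that are not from $q$ to $p$. Add an edge's receiver to $Z$ when its sender is in $Z$.

Then $qp?m$ is available exactly when some reached state $(h,Z)$ has $q\notin Z$ and an edge $q\to p{:}m$ leaving $h$. Each search has at most $2^k n$ states. Once these sets are known, the conditions are checked directly. ∎

This completes the proof of the theorem.

## 5. The three details of the original statement

### 5.1 The printed receive condition

Let $G=p\to q{:}a.\ q\to p{:}b.\ \mathsf{end}$. Obtain $A$ from $C_p$ by adding a transition $qp?b$ at the initial state. This transition never fires, because $q$ must first receive $a$. By the theorem, $\mathcal C[A]$ implements $G$, and $A$ can replace $C_p$.

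Receive Decoration Validity in [1], and its subtype version, nevertheless reject $A$. They compute availability in the continuation $q\to p{:}b.\ \mathsf{end}$, which forgets that $q$ is waiting for $p$. So the printed conditions are not necessary. Condition (1) avoids this by computing availability before the send.

### 5.2 An unbounded number of roles

Both reductions below use the following observation.

> (‡) If every trace of $\mathcal C$ is $\sqsubseteq$ some run, then $\mathcal C$ implements $G$.

Indeed, the finite traces of $\mathcal C$ then form $T$, and its infinite traces are the infinite words of $L(G)$. Lemma 1 does not use implementability, and shows that the stuck traces are the finite words of $L(G)$. These are final.

The next reduction uses one role per literal, an idea from the coNP-hardness results for implementability [4, 6].

**Proposition 4.** *If the roles are part of the input, both problems are coNP-complete.*

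*Proof.* Only condition (1) needs more than polynomial time. A violation has a short witness, because deleting a cycle from an availability path can only shrink the later sets $Z$. This gives membership.

For hardness, take a 3-CNF formula $\varphi$. Use roles $c,p,q$ and one role per literal. Define sets of edge labels $B_1,\dots,B_h$ as follows. First, for each clause, take $\{\ell\to q{:}0:\ell\text{ in the clause}\}$. Then, for each variable $x$, take $\{p\to x{:}0,\ p\to\bar x{:}0\}$.

Let $\langle K_0,K_1,\dots\rangle$ be the choice in which $c$ picks $j$, announces $j$ to all other roles in a fixed order starting with $p$, and continues with $K_j$. Put

$$H_0=\mu t_0.\langle\, q\to p{:}0.\,\mathsf{end},\ H_1\rangle,\qquad H_i=\mu t_i.\langle\,(b.\,t_{i-1})_{b\in B_i},\ H_{i+1}\rangle\quad(1\le i\le h),$$

omitting the branch $H_{h+1}$. The type $G=H_0$ has polynomial size.

In a trace of $\mathcal C$, the sends of $c$ follow some run. Every other role's behaviour is dictated by the announcements, so it follows the same run. By (‡), $G$ is implementable. Each role's view determines the path up to the last edge involving that role, so $\mathcal C$ has polynomial size.

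Let $s$ be the state of $C_p$ after the announcement leading to $H_h$. Obtain $A$ by adding a loop labelled $qp?0$ at $s$. The vertices paired with $s$ are $H_h$ and the remaining vertices of that announcement. Their Next sets contain only receives from $c$, so the loop creates no new pairs. The rest of the announcement blocks nobody.

By the theorem, both "$\mathcal C[A]$ implements $G$" and "$A$ can replace $C_p$" are therefore equivalent to $qp?0\notin\mathrm{Av}(H_h)$. The machine $C_p$ is safe by definition.

A path from $H_h$ to the edge $q\to p{:}0$ contains, as a subsequence, one edge from each of $B_h,\dots,B_1$. The variable edges of this subsequence block one literal per variable. Declare these literals false. If $q$ remains unblocked, each clause edge of the subsequence comes from a true literal, so $\varphi$ is satisfiable.

Conversely, given a satisfying assignment, go directly through $B_h,\dots,B_1$, blocking the false literals and choosing a true literal in each clause. The role $c$ never receives, so it is never blocked, and $q$ stays unblocked.

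Both instances are thus positive exactly when $\varphi$ is unsatisfiable. ∎

### 5.3 Final traces that can still move

Call it the *literal reading* when $L(\mathcal A)$ also includes final traces that are not stuck. Statement (†) holds under this reading too.

**Proposition 5.** *Under the literal reading, Verification is polynomial for every fixed role set, but Refinement is coNP-hard for four roles and two messages.*

*Proof for Verification.* By Lemma 1, a literal implementation has no final trace that can still move. So $\mathcal A$ implements $G$ literally exactly when it does so in our sense and no word of $T\setminus L(G)$ is final. Check the first condition by part (d).

Up to $\equiv$, a word of $T$ with empty channels is obtained from a finite path by executing or skipping each whole edge. Skipping an edge stops both of its roles, and an edge can be executed only if neither role is stopped. By Lemma 1, the word lies outside $L(G)$ exactly when it can be obtained with at least one skip.

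Search the states consisting of a vertex, a tuple of local states and a set of stopped roles. Reject if a reachable state has all local states accepting and some role stopped. There are at most $2^k n^{k+1}$ states.

*Proof for Refinement.* We use the encoding of Stockmeyer and Meyer [10]. Let $N\in\mathbb N$ make the $i$-th variable of a 3-CNF formula true when the $i$-th prime divides $N$. The numbers that falsify a clause form a union of residue classes modulo a product of at most three of these primes. This gives polynomially many progressions $a_i+d_i\mathbb N$, with polynomially bounded $a_i$ and $d_i$, that cover $\mathbb N$ exactly when the formula is unsatisfiable.

Use roles $p,q,r,z$. Write $K\oplus K'$ for the choice between $p\to z{:}0.\,K$ and $p\to z{:}1.\,K'$, and call $\tau=p\to q{:}0$ a *tick*. With a fresh recursion variable for each copy, put

$$K(a,d,j)=\tau^a.\ \mu t.\big(\tau^d.t\ \oplus\ p\to q{:}1.\ p\to r{:}j.\ q\to r{:}0.\ \mathsf{end}\big),$$

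$$G=(p\to r{:}0.\ \mathsf{end})\oplus K(0,1,1)\oplus K(a_1,d_1,0)\oplus K(a_2,d_2,0)\oplus\cdots.$$

The role $p$ makes every choice and never receives. The only other send is the one that $q$ makes after receiving $1$. So (‡) applies. No accepting canonical state has a send, so $\mathcal C$ also implements $G$ literally.

Let $B=C_p$, which is safe and has polynomial size. Obtain $A$ by making the state just before $pr!1$ accepting. Let $u_N=(pq?0)^N\,pq?1$.

Suppose the progressions cover $\mathbb N$, and let $\mathcal E$ be well-behaved. Every finite run $\rho$ lies in $L(\mathcal E[B])$: apply (†) to the trace $\rho|_p$, which determines $\rho$. The first branch of $G$ then shows that the machine of $r$ accepts $pr?0$.

If some trace is final in $\mathcal E[A]$ but not in $\mathcal E[B]$, then $p$ is in its new accepting state and $r$ has not acted. Since the channels are empty, the machine of $q$ accepts some $u_N$. Take a finite run with $N$ ticks through some $K(a_i,d_i,0)$ and delete its last edge. The result is final in $\mathcal E[B]$ but lies outside $L(G)$, a contradiction. So the two systems have the same traces and the same final traces, and $\mathcal E[A]$ refines $\mathcal E[B]$.

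Now suppose $N$ is not covered. Let the machines of $\mathcal E$ read and accept the same words as the canonical ones, except that $q$ also accepts $u_N$ and $r$ also accepts the empty word.

In a final trace of $\mathcal E[B]$, the role $p$ has finished and its messages have been received. So the trace is, up to $\equiv$, a finite run or such a run without its last edge $q\to r{:}0$. In the second case, acceptance by $q$ forces $N$ ticks, so the run passes through $K(0,1,1)$. But then $r$ has read only $pr?1$ and does not accept.

Hence $\mathcal E[B]$ implements $G$, and $\mathcal E$ is well-behaved. However, the path with $N$ ticks that stops just before $p\to r{:}1$ is final in $\mathcal E[A]$ and lies outside $L(G)$. So $A$ can replace $B$ exactly when the formula is unsatisfiable. ∎
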